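\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\ac}{{\rm (ac)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Hankel operators with piecewise continuous symbols]{An elementary approach to the spectral and scattering theory of Hankel operators with piecewise continuous symbols}
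\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Pushnitski and Yafaev on self-adjoint Hankel operators whose symbols have finitely many jumps. Restricting analytic functions to the radii that end at the jumps turns the problem into a short range perturbation of a single convolution operator on the line. One identity modulo compact operators, obtained by the Enss method, then gives the absolutely continuous part, asymptotic completeness, the absence of singular continuous spectrum and the discreteness of eigenvalues away from thresholds. No special functions or resolvent equations are used. For the singular spectrum, the required logarithmic H\"older exponent drops from $\beta_0>2$ to $\beta_0>1$. We also recover the limiting absorption principle and improve the known results on Hankel matrices.
\end{abstract}

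\maketitle

\section{Introduction}

{\bf 1.1.}
Let $\T$ be the unit circle with normalized Lebesgue measure, and let $P_+$ be the orthogonal projection of $L^2(\T)$ onto the Hardy space $\HH$. The Hankel operator with symbol $\omega\in L^\infty(\T)$ acts in $\HH$ by
\[
H(\omega)f=P_+\big(\omega(\mu)f(\bar\mu)\big).
\]
Its matrix in the basis $\{\mu^n\}_{n\geq0}$ consists of the Fourier coefficients $\hat\omega_{n+m}$. It is self-adjoint if $\omega(\bar\mu)=\overline{\omega(\mu)}$. Trigonometric polynomials give operators of finite rank, and so continuous symbols give compact operators. For piecewise continuous symbols, S.~R.~Power \cite{Po} expressed the essential spectrum through the jumps
\[
\varkappa(a)=\omega(ae^{+i0})-\omega(ae^{-i0}),\qquad a\in\T .
\]

\medskip

{\bf 1.2.}
We are concerned with the finer spectral structure of $H=H(\omega)$ in the self-adjoint case. Suppose that $\omega$ is continuous except for finitely many jumps and that, at each of them,
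\begin{equation}
\omega(ae^{\pm i\varepsilon})-\omega(ae^{\pm i0})=O(|\ln\varepsilon|^{-\beta_0}),\qquad\varepsilon\to+0.
\label{eq:log}
\end{equation}
We prove (see Theorem~\ref{main}) that for $\beta_0>1$ the following holds.

\smallskip

$1^0$ {\it The absolutely continuous $($a.c.$)$ spectrum of $H$ consists of the bands $[0,(2i)^{-1}\varkappa(\pm1)]$ and $[-|\varkappa(a)|/2,|\varkappa(a)|/2]$, $\Im a>0$. Each band contributes one to the multiplicity.}

$2^0$ {\it There is no singular continuous spectrum. Apart from $0$ and the ends of the bands, eigenvalues have finite multiplicities and no accumulation points.}

\smallskip

This is the main theorem of A.~Pushnitski and D.~Yafaev \cite[Theorem~6.2]{PY}, where $1^0$ is proved for $\beta_0>1$ and $2^0$ for $\beta_0>2$. We also prove the two results that accompany it in \cite{PY}: asymptotic completeness of the wave operators attached to the individual jumps, and the limiting absorption principle.

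For more regular symbols, $1^0$ goes back to J.~S.~Howland \cite{H1}, whose method is of trace class type. In \cite{H2} he used the Mourre method to exclude singular continuous spectrum for integral Hankel operators with non-oscillating kernels. Weighted versions of these operators are studied in \cite{FP,MLZ}, and perturbations of the Carleman operator in \cite{Y}. Under condition \eqref{eq:log}, the only earlier proof known to us is that of \cite{PY}. It uses the Mehler--Fock transform and estimates of Legendre functions to treat jumps at $\pm1$, and a further construction for complex jumps. It then combines Muckenhoupt's theorem and the weighted compactness results of \cite{PY2} with the multichannel theory of \cite{PY1}, which is based on resolvent equations of Faddeev type. None of these tools is needed below.

\medskip

{\bf 1.3.}
Let $S$ be the set of jumps. We restrict $f\in\HH$ to the radii ending at $S$ and parametrize them hyperbolically:
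\[
(J^*f)_a(x)=\frac{f(a\tanh x)}{\sqrt\pi\,\cosh x},\qquad a\in S,\quad x>0.
\]
Two direct calculations show that, up to compact operators,
\[
H=JMJ^*\qquad\text{and}\qquad J^*J=\Lambda\ \text{ on }x>0 .
\]
Here $M$ is a constant Hermitian matrix made of the jumps, and $\Lambda$ is the convolution with $(\pi\cosh x)^{-1}$. So one model operator $H_0=M\Lambda$, diagonalized by the Fourier transform, serves all jumps, real and complex. Since $x\sim\frac12|\ln(1-\tanh x)|$, condition \eqref{eq:log} makes $HJ-JH_0$ decay like $x^{-\beta_0}$. Thus $\beta_0>1$ is the usual short range condition. Splitting $H_0$ into parts moving to the right and to the left gives identity \eqref{eq:key}, from which both $1^0$ and $2^0$ follow in a few lines.

This last step is the method of V.~Enss \cite{E}. Its extension to general dispersion laws and its use for eigenvalues are due to B.~Simon \cite{S}. We use the formulation through compact operators found in the papers of E.~B.~Davies \cite{D} and P.~A.~Perry \cite{Pe}; for a version in two Hilbert spaces, see \cite{Wh}. Factorization of a Hankel matrix through restriction to a radius is classical, as is the link between the Hilbert matrix and the kernel $1/\cosh(x-y)$; see H.~Widom \cite{Wi}. A similar factorization is combined with trace class theory in \cite{FP}. Gathering all channels into one identification $J$ is in the spirit of \cite{PY1}, and we subtract a standard symbol at each jump as in \cite{Po,H1,PY}. Our contribution is the observation that, with the above $J$, these devices settle the whole problem.

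\medskip

{\bf 1.4.}
The same argument applies directly to real Hankel matrices $\{h_{n+m}\}$ with
\begin{equation}
h_n=\frac1{\pi n}\Big(\kappa_++(-1)^n\kappa_-+2\sum_{j=1}^{N_0}\kappa_j\sin(n\theta_j-\varphi_j)\Big)+O\Big(\frac1{n(\ln n)^{\alpha_0}}\Big).
\label{eq:h}
\end{equation}
In \cite[Theorem~7.5]{PY}, the analogues of $1^0$ and $2^0$ require $\alpha_0>2$ and $\alpha_0>3$, respectively, and Remark~7.12 there suggests that this is not optimal. We show that $\alpha_0>1$ is enough for both.

\medskip

{\bf 1.5.}
Section~2 contains the scattering argument, with full proofs. The operators $J$ and $M$ are constructed in Section~3. The main results are stated and deduced in Section~4, and Section~5 deals with matrices.

\section{A time-dependent scheme}

{\bf 2.1.}
We write $\sA_\Delta$ for multiplication by the independent variable in $L^2(\Delta)$, and read $[0,m]$ as $[m,0]$ if $m<0$. The a.c. subspace of a self-adjoint operator $H$, the projection onto it and the part of $H$ in it are denoted by $\cH^\ac(H)$, $P^\ac(H)$ and $H^\ac$. For operators, $O(\cdot)$ refers to the norm, and $X\simeq Y$ means that $X-Y$ is compact.

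Let $\cH_0=L^2(\R;\C^d)$. Denote by $\chi_r$ multiplication by the indicator of $(r,\infty)$, and put $\chi=\chi_0$. The convolution with $(\pi\cosh x)^{-1}$ is the Fourier multiplier
\[
\Lambda=\lambda(D),\qquad\lambda(k)=\frac1{\cosh(\pi k/2)},\qquad D=-i\frac d{dx}.
\]
Fix an invertible Hermitian $d\times d$ matrix $M$. In this section we use an orthonormal basis in which $M=\diag(m_1,\dots,m_d)$. Put
\[
H_0=M\Lambda,\qquad U_0(t)=e^{-itH_0},\qquad\cT=\{0,m_1,\dots,m_d\}.
\]
Let $\Pi_\pm$ be the spectral projections of the velocity $M\lambda'(D)$ for the half-lines $\R_\pm$, so that $\Pi_++\Pi_-=I$. In the $j$-th component, $\Pi_\pm$ restricts $k$ to the half-line where $\pm m_j\lambda'(k)>0$. The function $\lambda$ maps each of the two open half-lines diffeomorphically onto $(0,1)$. Hence $H_0$ is a.c., and we have the unitary equivalence
\begin{equation}
H_0|_{\Ran\Pi_\pm}\cong\sA_{[0,m_1]}\oplus\dots\oplus\sA_{[0,m_d]}.
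\label{eq:free}
\end{equation}

Let $\cC_\pm$ be the set of operators $p=\diag(p_1(D),\dots,p_d(D))$ such that $p_j\in C_0^\infty(\R)$ is real and $\pm m_j\lambda'>0$ on $\supp p_j$. The vectors $p\chi_su$, where $p\in\cC_\pm$, $s\in\R$ and $u\in\cH_0$, are dense in $\Ran\Pi_\pm$. The next lemma says that they travel to $x=+\infty$ as $t\to\pm\infty$.

\begin{lemma}\label{prop}
Let $X$ be a bounded operator from $\cH_0$ to a Hilbert space, and let $X\chi_r=O(r^{-\gamma})$ as $r\to+\infty$, where $\gamma>0$. Then, for $p\in\cC_\pm$ and $s\in\R$,
\[
XU_0(t)p\chi_s=O(|t|^{-\gamma}),\qquad t\to\pm\infty.
\]
\end{lemma}

\begin{proof}
Choose $c>0$ so that $\pm m_j\lambda'\geq3c$ on $\supp p_j$ for all $j$. The $j$-th component of $U_0(t)p$ has the kernel
\[
\frac1{2\pi}\int_\R e^{i\Phi(k)}p_j(k)\,dk,\qquad\Phi(k)=k(x-y)-tm_j\lambda(k).
\]
If $\pm ct>|s|$, $x\leq c|t|$ and $y>s$, then on $\supp p_j$
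\[
-\Phi'(k)\geq\rho:=(y-s)+(c|t|-x)+c|t|.
\]
The higher derivatives of $\Phi$ are $O(|t|)$ and hence $O(\rho)$. After $n$ integrations by parts, the kernel is $O(\rho^{-n})$ in this region. So the Hilbert--Schmidt norm of $(I-\chi_{c|t|})U_0(t)p\chi_s$ is $O(|t|^{1-n})$ for every $n\geq2$. It remains to write $X=X\chi_{c|t|}+X(I-\chi_{c|t|})$.
\end{proof}

{\bf 2.2.}
Let $H$ be a bounded self-adjoint operator in a Hilbert space $\cH$, and put $U(t)=e^{-itH}$. Let $J:\cH_0\to\cH$ be bounded.

\begin{assumption}\label{ass}
{\rm a.} $J=J\chi$, and $B:=J^*J-\chi\Lambda$ is an integral operator with kernel $O(e^{-|x|-|y|})$.

{\rm b.} The operator $V:=H-JMJ^*$ is compact, and $VJ\chi_r=O(r^{-\beta_0})$ as $r\to+\infty$, where $\beta_0>1$.
\end{assumption}

The kernel of $(I-\chi)\Lambda\chi$ is also $O(e^{-|x|-|y|})$. Therefore part a implies that
\begin{equation}
(J^*J-\Lambda)\chi_r=O(e^{-r}),\qquad r\to+\infty.
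\label{eq:JJ}
\end{equation}

\begin{theorem}\label{abs}
Let Assumption~$\ref{ass}$ hold.

$1^0$ The limits
\[
W_\pm=\slim_{t\to\pm\infty}U(-t)JU_0(t)\Pi_\pm
\]
exist and satisfy
\[
HW_\pm=W_\pm H_0,\qquad W_\pm^*W_\pm=\Lambda\Pi_\pm,\qquad\overline{\Ran W_\pm}=\cH^\ac(H).
\]
The operator $H^\ac$ is unitarily equivalent to the sum \eqref{eq:free}.

$2^0$ The operator $H$ has no singular continuous spectrum. Every compact interval in $\R\setminus\cT$ contains only finitely many eigenvalues of $H$, counted with multiplicity.
\end{theorem}

\begin{proof}
{\it Step 1: the wave operators.} We use Cook's argument. By Assumption~\ref{ass}, the operator
\[
T:=HJ-JH_0=JMB+VJ
\]
is compact and $T\chi_r=O(r^{-\beta_0})$. For $p\in\cC_\pm$ we have
\[
U(-t)JU_0(t)p\chi_s=Jp\chi_s+i\int_0^tU(-\tau)TU_0(\tau)p\chi_s\,d\tau.
\]
The integrand is compact and norm continuous. By Lemma~\ref{prop} it is $O(|\tau|^{-\beta_0})$ as $\tau\to\pm\infty$, so the integral converges in norm as $t\to\pm\infty$. By density, $W_\pm$ exists. Moreover,
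\begin{gather}
W_\pm p\chi\simeq Jp\chi,
\label{eq:comp}\\
U(t)W_\pm p\chi=JU_0(t)p\chi+O(|t|^{1-\beta_0}),\qquad t\to\pm\infty.
\label{eq:tail}
\end{gather}
The definition of $W_\pm$ gives $U(t)W_\pm=W_\pm U_0(t)$. Since $H_0$ is a.c., it follows that $\Ran W_\pm\subset\cH^\ac(H)$. By \eqref{eq:JJ}, Lemma~\ref{prop} and density, $(J^*J-\Lambda)U_0(t)\Pi_\pm\to0$ strongly as $t\to\pm\infty$. Hence $\|W_\pm u\|^2=(\Lambda\Pi_\pm u,u)$.

\smallskip

{\it Step 2: the basic identity.} Let $\psi\in C_0^\infty(\R\setminus\cT)$ be real, and put
\[
\psi_1(E)=\psi(E)/E,\qquad p_\pm=\psi_1(H_0)M\Pi_\pm.
\]
The function $\psi_1(m_j\lambda(k))$ vanishes both for small and for large $|k|$, so $p_\pm\in\cC_\pm$. Since $HJ\simeq JH_0$, approximation by polynomials gives $\psi_1(H)J\simeq J\psi_1(H_0)$. Therefore
\begin{equation}
\psi(H)=\psi_1(H)H\simeq\psi_1(H)JMJ^*\simeq Jp_+J^*+Jp_-J^*.
\label{eq:split}
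\end{equation}
Now $J^*=\chi J^*$, and \eqref{eq:comp} yields
\begin{equation}
\psi(H)\simeq W_+p_+J^*+W_-p_-J^*.
\label{eq:key}
\end{equation}

\smallskip

{\it Step 3: the singular spectrum.} The projection $I-P^\ac(H)$ annihilates the right-hand side of \eqref{eq:key}. Thus $(I-P^\ac(H))\psi(H)$ is compact. Take $\psi=1$ on a compact interval $\Delta\subset\R\setminus\cT$. Then the singular spectral subspace of $H$ corresponding to $\Delta$ has finite dimension. As $\cT$ is finite, this proves $2^0$.

\smallskip

{\it Step 4: completeness.} Let $f\in\cH^\ac(H)$ and $W_+^*f=0$. Apply the adjoint of \eqref{eq:key} to $U(t)f$, which tends weakly to zero. We get
\[
\|\psi(H)f\|=\|\psi(H)U(t)f\|=\|J\chi p_-U_0(t)W_-^*f\|+o(1),\qquad t\to+\infty.
\]
Lemma~\ref{prop} with $X=I-\chi_R$ shows, after taking adjoints, that
\[
\|\chi p_-U_0(t)(I-\chi_R)\|\to0,\qquad t\to+\infty,
\]
for every $R$. Hence $\chi p_-U_0(t)\to0$ strongly. So $\psi(H)f=0$ for all $\psi$ as above, and $f=0$. Thus $\Ran W_+$ is dense in $\cH^\ac(H)$. For $W_-$, reverse the signs.

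Finally, $W_\pm\Lambda^{-1/2}$ extends to a unitary map of $\Ran\Pi_\pm$ onto $\cH^\ac(H)$, and this map intertwines $H_0$ and $H$.
\end{proof}

\section{A model for all jumps}

{\bf 3.1.}
Let $S\subset\T$ be a finite set invariant under complex conjugation, and let $\cH_0=L^2(\R;\C^S)$. For $a\in S$ and $x>0$, put
\[
e_{a,x}(\mu)=\frac{\pi^{-1/2}}{\cosh x-\bar a\mu\sinh x}.
\]
This is a multiple of the reproducing kernel of $\HH$ at the point $a\tanh x$:
\begin{equation}
(f,e_{a,x})=\frac{f(a\tanh x)}{\sqrt\pi\,\cosh x},\qquad f\in\HH.
\label{eq:rep}
\end{equation}
For compactly supported $u\in\cH_0$, define
\begin{equation}
Ju=\sum_{a\in S}\int_0^\infty u_a(x)e_{a,x}\,dx.
\label{eq:J}
\end{equation}
We shall use twice the inequality
\begin{equation}
|1-\zeta|\leq|1-\rho\zeta|+(1-\rho)\leq2|1-\rho\zeta|,\qquad\zeta\in\T,\quad0\leq\rho\leq1.
\label{eq:el}
\end{equation}

\begin{lemma}\label{gram}
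The map $J$ extends to a bounded operator from $\cH_0$ to $\HH$ satisfying Assumption~$\ref{ass}${\rm a}.
\end{lemma}

\begin{proof}
By \eqref{eq:rep}, the quadratic form $\|Ju\|^2$ has the kernel
\[
(e_{b,y},e_{a,x})=\frac1{\pi(\cosh x\cosh y-a\bar b\sinh x\sinh y)},\qquad x,y>0.
\]
For $a=b$ this equals $(\pi\cosh(x-y))^{-1}$. For $a\neq b$ it is $O(e^{-x-y})$, by \eqref{eq:el} with $\zeta=a\bar b$. So $J$ is bounded, and $J^*J-\chi\Lambda\chi$ has kernel $O(e^{-|x|-|y|})$. The kernel of $\chi\Lambda(I-\chi)$ obeys the same bound.
\end{proof}

Next we check that $J$ maps functions supported far to the right into functions concentrated near $S$.

\begin{lemma}\label{loc}
Let $q\in L^\infty(\T)$ and $\beta>0$. Suppose that
\begin{equation}
q(\mu)=O\big(\big|\ln|\mu-a|\big|^{-\beta}\big),\qquad\mu\to a,\quad a\in S.
\label{eq:q}
\end{equation}
Then the operator $qJ\chi_r:\cH_0\to L^2(\T)$ is $O(r^{-\beta})$ as $r\to+\infty$.
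\end{lemma}

\begin{proof}
On the set where $\dist(\mu,S)\leq e^{-r/2}$ we have $|q|\leq Cr^{-\beta}$. On the rest of $\T$, inequality \eqref{eq:el} gives $|e_{a,x}(\mu)|\leq Ce^{r/2-x}$. So the corresponding part of $qJ\chi_r$ has Hilbert--Schmidt norm $O(e^{-r/2})$.
\end{proof}

{\bf 3.2.}
Given numbers $c_a\neq0$, $a\in S$, with $c_{\bar a}=\overline{c_a}$, define
\begin{equation}
(M\xi)_a=c_a\xi_{\bar a},\qquad\xi\in\C^S.
\label{eq:M}
\end{equation}
This matrix is Hermitian and invertible. A real point $a\in S$ gives the eigenvalue $c_a$. A pair $\{a,\bar a\}$ of complex points gives a $2\times2$ block with eigenvalues $\pm|c_a|$.

We also need the standard symbol of the Hilbert matrix,
\[
\sigma(e^{i\theta})=i(1-\theta/\pi)e^{-i\theta},\qquad0<\theta<2\pi.
\]
It is Lipschitz in $\theta\in(0,2\pi)$ and has the jump $2i$ at $\mu=1$. Integration by parts gives $\hat\sigma_n=\pi^{-1}(n+1)^{-1}$ for $n\geq0$.

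\begin{lemma}\label{fact}
We have $JMJ^*=H(\omega_0)$, where $\omega_0(\mu)=\sum_{a\in S}c_a\sigma(\bar a\mu)$.
\end{lemma}

\begin{proof}
For $x>0$, the value $(J^*f)_a(x)$ is given by \eqref{eq:rep}. Hence
\begin{equation}
(JMJ^*\mu^m,\mu^n)=\sum_{a\in S}\frac{c_a\bar a^{n+m}}\pi\int_0^\infty\frac{\tanh^{n+m}x}{\cosh^2x}\,dx=\sum_{a\in S}\frac{c_a\bar a^{n+m}}{\pi(n+m+1)}.
\label{eq:mat}
\end{equation}
This is the Fourier coefficient of $\omega_0$ with index $n+m$.
\end{proof}

\section{Main results}

{\bf 4.1.}
We work under the following hypothesis.

\begin{assumption}\label{sym}
The symbol satisfies $\omega(\bar\mu)=\overline{\omega(\mu)}$ and is continuous outside a finite set $S\subset\T$. At every $a\in S$ it has one-sided limits, $\varkappa(a)\neq0$, and \eqref{eq:log} holds with some $\beta_0>1$.
\end{assumption}

The symmetry of $\omega$ gives $\varkappa(\bar a)=-\overline{\varkappa(a)}$. In particular, $S$ is invariant under conjugation. Let $a_1,\dots,a_{N_0}$ be the points of $S$ with $\Im a_j>0$, and introduce the real numbers
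\[
\kappa_\pm=(2i)^{-1}\varkappa(\pm1),\qquad\kappa_j=|\varkappa(a_j)|/2,
\]
where $\kappa_\pm=0$ if $\pm1\notin S$. The set of thresholds is
\begin{equation}
\cT=\{0,\kappa_+,\kappa_-,\pm\kappa_1,\dots,\pm\kappa_{N_0}\}.
\label{eq:thr}
\end{equation}

\begin{theorem}\label{main}
Let $\omega$ satisfy Assumption~$\ref{sym}$, and let $H=H(\omega)$.

$1^0$ The operator $H^\ac$ is unitarily equivalent to
\[
\sA_{[0,\kappa_+]}\oplus\sA_{[0,\kappa_-]}\oplus\bigoplus_{j=1}^{N_0}\sA_{[-\kappa_j,\kappa_j]}.
\]

$2^0$ The operator $H$ has no singular continuous spectrum. Its eigenvalues outside the set \eqref{eq:thr} have finite multiplicities, and all their accumulation points belong to this set.
\end{theorem}

To describe the channels of scattering, split $S$ into its classes $S_1,\dots,S_N$ under conjugation. Each class is $\{1\}$, $\{-1\}$ or a pair $\{a_j,\bar a_j\}$.

\begin{theorem}\label{wave}
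Let $\omega$ satisfy Assumption~$\ref{sym}$, and let $H=H(\omega)$. For $l=1,\dots,N$, let $\omega_l$ be any symbol that satisfies Assumption~$\ref{sym}$ with $S_l$ in place of $S$ and has the same jumps on $S_l$ as $\omega$. Put $H_l=H(\omega_l)$. Then the wave operators
\[
W_\pm(H,H_l)=\slim_{t\to\pm\infty}e^{itH}e^{-itH_l}P^\ac(H_l)
\]
exist, are isometric on $\cH^\ac(H_l)$ and intertwine $H_l$ with $H$. For each sign their ranges are mutually orthogonal, and
\[
\bigoplus_{l=1}^N\Ran W_\pm(H,H_l)=\cH^\ac(H).
\]
\end{theorem}

\begin{theorem}\label{lap}
Let $\omega$ satisfy Assumption~$\ref{sym}$ with $\beta_0>2$, and let $H=H(\omega)$. Let $Q:\HH\to L^2(\T)$ be multiplication by a bounded function obeying \eqref{eq:q} with $\beta>1$. Then $Q(H-z)^{-1}Q^*$ extends norm continuously to each closed half-plane $\pm\Im z\geq0$, with $\cT$ and the eigenvalues of $H$ removed.
\end{theorem}

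These statements correspond to Theorems~6.2, 6.7 and 6.3 of \cite{PY}. If $S$ is empty, then $H$ is compact and all three are obvious. So we suppose that $S\neq\varnothing$.

\medskip

{\bf 4.2.}
The first two theorems follow from Theorem~\ref{abs}.

\begin{proof}[Proof of Theorem~$\ref{main}$]
Define $J$ and $M$ by \eqref{eq:J} and \eqref{eq:M} with $c_a=(2i)^{-1}\varkappa(a)$. Assumption~\ref{ass}a holds by Lemma~\ref{gram}.

The symbol $\omega_0$ of Lemma~\ref{fact} has the same jumps as $\omega$, so $\omega-\omega_0$ extends continuously to $\T$. Subtract from it a polynomial in $\bar\mu$, without constant term, that takes the same values on $S$. This does not change the Hankel operator. We obtain
\[
V=H-JMJ^*=H(\tilde\omega),
\]
where $\tilde\omega$ is continuous and vanishes on $S$. In particular, $V$ is compact. By \eqref{eq:log}, the function $q(\mu)=\tilde\omega(\bar\mu)$ satisfies \eqref{eq:q} with $\beta=\beta_0$. Since $\|Vf\|\leq\|qf\|$ for all $f\in\HH$, Lemma~\ref{loc} gives Assumption~\ref{ass}b.

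The eigenvalues of $M$ are $\pm\kappa_1,\dots,\pm\kappa_{N_0}$ and the nonzero numbers among $\kappa_+,\kappa_-$. It remains to apply Theorem~\ref{abs}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{wave}$]
The space $\cH_0$ is the orthogonal sum of the subspaces $\cH_{0,l}=L^2(\R;\C^{S_l})$, which reduce $M$, $\Lambda$ and $\Pi_\pm$. By the preceding proof, $H_l$ satisfies Assumption~\ref{ass} with the restrictions of $J$ and $M$ to $\cH_{0,l}$. Let $W_\pm$ and $W_\pm^{(l)}$ be the operators given by Theorem~\ref{abs} for $H$ and $H_l$.

For $u\in\cH_{0,l}$, both $e^{-itH}W_\pm u$ and $e^{-itH_l}W^{(l)}_\pm u$ equal $JU_0(t)\Pi_\pm u+o(1)$ as $t\to\pm\infty$. Therefore
\[
e^{itH}e^{-itH_l}W_\pm^{(l)}u\to W_\pm u.
\]
Since $\Ran W_\pm^{(l)}$ is dense in $\cH^\ac(H_l)$, the operator $W_\pm(H,H_l)$ exists. Isometry and intertwining follow from its definition, and its range is the closure of $W_\pm\cH_{0,l}$. These ranges are orthogonal because $W_\pm^*W_\pm=\Lambda\Pi_\pm$. Their sum is $\overline{\Ran W_\pm}=\cH^\ac(H)$.
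\end{proof}

\begin{remark}
This proof also covers \cite[Theorem~6.4]{PY}, where a pair $\{a,\bar a\}$ is represented by an operator that need not be Hankel. By its definition (formulas (5.8) and (5.17)--(5.19) there), that operator differs from some $H(\omega_l)$ by $Z^*H(\Sigma)Z$. Here $\Sigma(\mu)=O(|1+\mu|)$ is a continuous matrix symbol, $Z$ is unitary, and $Z^*(1+\mu)Z$ is multiplication by a smooth function $q$ vanishing at $a$ and $\bar a$. So the difference is compact and $\|Z^*H(\Sigma)Zf\|\leq C\|qf\|$. By Lemma~\ref{loc}, it does not affect Assumption~\ref{ass}.
\end{remark}

{\bf 4.3.}
We derive Theorem~\ref{lap} from a decay estimate. For Schr\"odinger operators, local decay was deduced from asymptotic completeness by A.~Soffer and X.~Wu \cite{SW}, and the next argument is in the same spirit. Let $\Omega$ be the real line with $\cT$ and the eigenvalues of $H$ removed. By Theorem~\ref{abs} this set is open.

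\begin{lemma}\label{decay}
Let Assumption~$\ref{ass}$ hold, and let $Q$ be a bounded operator such that $QJ\chi_r=O(r^{-\beta})$, $\beta>0$. Put $\gamma=\min\{\beta,\beta_0-1\}$. Then, for every real $\eta\in C_0^\infty(\Omega)$,
\[
QU(t)\eta(H)Q^*=O(|t|^{-\gamma}),\qquad|t|\to\infty.
\]
\end{lemma}

\begin{proof}
Taking adjoints, we may suppose that $t>0$. By a partition of unity, it suffices to treat $\eta$ supported in a small neighbourhood of a given point $E_0\in\Omega$. Take $\psi$ and $p_\pm$ as in \eqref{eq:split}, with $\psi=1$ near $E_0$. By \eqref{eq:split}, \eqref{eq:comp} and the adjoint of \eqref{eq:comp},
\begin{equation}
\psi(H)=W_+p_+J^*+Jp_-W_-^*+K
\label{eq:K}
\end{equation}
with a compact $K$. For $p\in\cC_\pm$ and $t\to\pm\infty$, relations \eqref{eq:JJ}, \eqref{eq:tail} and Lemma~\ref{prop} give
\begin{align}
QU(t)W_\pm p\chi&=O(|t|^{-\gamma}),
\label{eq:d1}\\
J^*U(t)W_\pm p\chi&=\Lambda U_0(t)p\chi+O(|t|^{-\gamma}).
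\label{eq:d2}
\end{align}

We claim that also
\begin{equation}
KU(t)W_+p\chi=O(t^{-\gamma}),\qquad p\in\cC_+,\quad t\to+\infty.
\label{eq:d3}
\end{equation}
Indeed, $\psi(H)W_+=W_+p_+\Lambda$, so \eqref{eq:d2} implies that
\[
(\psi(H)-W_+p_+J^*)U(t)W_+p\chi=O(t^{-\gamma}).
\]
Next, by \eqref{eq:tail} and \eqref{eq:d2},
\begin{align*}
\chi p_-W_-^*U(t)W_+p\chi&=\big(U(-t/2)W_-p_-\chi\big)^*U(t/2)W_+p\chi\\
&=\chi p_-U_0(t/2)\Lambda U_0(t/2)p\chi+O(t^{-\gamma}).
\end{align*}
The leading term vanishes because $p_-p=0$. Since $J=J\chi$, this proves \eqref{eq:d3}.

The operator $K$ is compact and $E_0$ is not an eigenvalue. So there is a real $\eta_1\in C_0^\infty(\R)$, equal to $1$ near $E_0$, with $\|K\eta_1(H)\|\leq2^{-\gamma-1}$. Let $\eta$ be supported where $\eta_1=\psi=1$. For $X=K$ and $X=Q$, put
\[
g_X(t)=\|XU(t)\eta(H)Q^*\|.
\]
Substitute \eqref{eq:K} into the identity
\[
XU(2t)\eta(H)Q^*=X\eta_1(H)U(t)\,\psi(H)\,U(t)\eta(H)Q^*.
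\]
The first of the three resulting terms contains the factor $XU(t)W_+\eta_1(H_0)p_+\chi$. The second contains the adjoint of $QU(-t)W_-\eta(H_0)p_-\chi$. Both are $O(t^{-\gamma})$ by \eqref{eq:d1} and \eqref{eq:d3}. Thus
\[
g_X(2t)\leq Ct^{-\gamma}+\|X\eta_1(H)\|\,g_K(t),\qquad t\geq1.
\]
For $X=K$, this shows that $G(t)=t^\gamma g_K(t)$ satisfies $G(2t)\leq2^\gamma C+G(t)/2$. As $G$ is bounded on $[1,2]$, it is bounded on $[1,\infty)$. Now take $X=Q$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{lap}$]
By Lemma~\ref{loc}, we can apply Lemma~\ref{decay}, and $\gamma>1$. Given $E_0\in\Omega$, choose a real $\eta\in C_0^\infty(\Omega)$ equal to $1$ near $E_0$. For $\pm\Im z>0$,
\[
Q(H-z)^{-1}Q^*=Q(H-z)^{-1}(I-\eta(H))Q^*+i\int_0^{\pm\infty}e^{izt}QU(t)\eta(H)Q^*\,dt.
\]
The first term on the right is analytic near $E_0$. The integral converges in norm, uniformly for $\pm\Im z\geq0$.
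\end{proof}

\section{Infinite matrices}

Assumption~\ref{ass}b can also be checked directly from the matrix elements. This avoids the loss of one logarithm that occurs in passing to the symbol.

\begin{theorem}\label{matrix}
Let $H=\{h_{n+m}\}_{n,m\geq0}$ be a real Hankel matrix satisfying \eqref{eq:h} with $\alpha_0>1$, distinct $\theta_j\in(0,\pi)$ and real $\kappa_\pm,\kappa_j,\varphi_j$. Then the conclusions of Theorem~$\ref{main}$ hold for $H$ in $\ell^2(\mathbb Z_+)$. The conclusions of Theorem~$\ref{wave}$ hold if $H_l$ runs over the nonzero Hankel matrices generated by the sequences
\[
\frac{\kappa_+}{\pi(n+1)},\qquad\frac{(-1)^n\kappa_-}{\pi(n+1)},\qquad\frac{2\kappa_j\sin(n\theta_j-\varphi_j)}{\pi(n+1)},\quad j=1,\dots,N_0.
\]
\end{theorem}

\begin{proof}
Identify $\ell^2(\mathbb Z_+)$ with $\HH$. Put $c_{\pm1}=\kappa_\pm$. For $a=e^{i\theta_j}$, put $c_a=i\kappa_je^{i\varphi_j}$ and $c_{\bar a}=\overline{c_a}$. Let $S$ consist of those of these points where $c_a\neq0$. By \eqref{eq:mat} and \eqref{eq:h}, $V=H-JMJ^*$ is a Hankel matrix $\{v_{n+m}\}$ with
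\[
|v_n|\leq C(n+1)^{-1}(\ln(n+2))^{-\alpha_0}.
\]
Let $F_r$ be the projection onto the span of $\mu^n$, $0\leq n\leq e^r$. The entries of $V(I-F_r)$ are bounded in modulus by $Cr^{-\alpha_0}(n+m+1)^{-1}$. The Hilbert matrix is bounded, by \eqref{eq:mat} with $S=\{1\}$. So $V(I-F_r)=O(r^{-\alpha_0})$, and $V$ is compact.

All Taylor coefficients of $e_{a,x}$ are bounded by $Ce^{-x}$. Hence the Hilbert--Schmidt norm of $F_rJ\chi_r$ is $O(e^{-r/2})$, and
\[
VJ\chi_r=V(I-F_r)J\chi_r+VF_rJ\chi_r=O(r^{-\alpha_0}).
\]
Thus Theorem~\ref{abs} applies to $H$. By \eqref{eq:mat}, each $H_l$ satisfies Assumption~\ref{ass} on $\cH_{0,l}$ with $V=0$. The proof of Theorem~\ref{wave} therefore applies without change.
\end{proof}

\end{document}
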